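\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\adom}{\mathrm{adom}}

\title{Why do homomorphism counts not help? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A left query algorithm decides a property of a database instance by examining the homomorphisms into it from finitely many fixed instances. Over the semiring $\N$ it learns how many such homomorphisms there are; over the Boolean semiring $\B$ it learns only whether there are any. Ten Cate, Dalmau, Kolaitis, and Wu proved that the two kinds of algorithm decide the same properties among those closed under homomorphic equivalence. Their proof combines a Lov\'asz-type separation lemma with integer polynomial interpolation. We give a proof that needs neither. It consists of one explicit construction, repeated once for each connected query and verified by the identity $(cx+xy^2)-(cy+yx^2)=(x-y)(c-xy)$. The Boolean algorithm we obtain asks the same queries as the counting algorithm, even when these queries are not connected.
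\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we must decide whether a database instance $D$ belongs to a class $\cC$, and that we can inspect $D$ only through a finite set $\cF$ of instances chosen in advance. For each $F\in\cF$, we are told either the number of homomorphisms from $F$ to $D$ or merely whether one exists. A decision procedure of the first kind is a \emph{left query algorithm over $\N$}, and one of the second kind is a \emph{left query algorithm over $\B$}. In database terms, the choice is between bag-set semantics and set semantics for a fixed list of Boolean conjunctive queries.

Counting can distinguish homomorphically equivalent instances, while existence tests cannot. The main result of ten Cate, Dalmau, Kolaitis, and Wu \cite[Theorem~5.2]{CDKW} says that counting has no further advantage: if $\cC$ is closed under homomorphic equivalence and is decided over $\N$ using a finite set $\cF$ of connected instances, then $\cC$ is decided over $\B$ using the same set $\cF$.

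This paper gives a short proof of that theorem. As in \cite{CDKW}, we take instances $A$ and $B$ that the existence tests cannot tell apart, and we replace them by homomorphically equivalent instances that the counts cannot tell apart. The new ingredient is the replacement. Given a connected instance $F$ that maps to both $A$ and $B$, let $c$ be the number of homomorphisms from $F$ to the product $A\otimes B$, and pass to
\[
A'=c\cdot A\,\oplus\,(A\otimes B\otimes B),
\qquad
B'=c\cdot B\,\oplus\,(B\otimes A\otimes A).
\]
This makes the two counts from $F$ equal, and counts from connected instances that were already equal remain equal. We can therefore handle the queries one after another. The proof uses only the rules for counting homomorphisms in sums and products, and it applies to every finite set $\cF$, connected or not.

\smallskip
\noindent{\bf Related work}~
Query algorithms of this kind were studied by Bielecki and Van den Bussche \cite{BV} and, for graphs, by Chen, Flum, Liu, and Xun \cite{CFLX}. Later work includes Wu's dissertation \cite{Wu} and the study of adaptive algorithms by ten Cate, Kolaitis, and Kristj\'ansson \cite{CKK}, who quote the theorem from \cite{CDKW}. The proof in \cite{CDKW} is the only earlier one we know of; Section~\ref{sec:discussion} compares it with ours.

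The use of sums and products of structures to do arithmetic on homomorphism counts goes back to Lov\'asz \cite{Lov67}. It is central to \cite{CDKW}, and it also appears in the work of Kwiecie\'n, Marcinkowski, and Ostropolski-Nalewaja on determinacy under bag semantics \cite{KMO}. Van Dobben de Bruyn et al.\ \cite{DMRSSZ} recently described homomorphism indistinguishability through ideals in a ring of formal differences of graphs. In such a ring, our replacement multiplies $A-B$ by $c-A\otimes B$. Eliminating multiplicative functions one at a time is also a familiar device, used in the textbook proof of Dedekind's lemma on the independence of characters. Our proof does not rely on any result from these works.

\section{Basic Notions}\label{sec:prelim}

\noindent{\bf Instances and homomorphisms}~
Fix a schema, that is, a finite set of relation symbols of positive arities. An \emph{instance} $A$ assigns to each symbol $R$ a finite relation $R^A$ of the appropriate arity. The tuples in these relations are its \emph{facts}, and the elements occurring in them form its \emph{active domain} $\adom(A)$. A \emph{homomorphism} from $A$ to $B$ is a map $\adom(A)\to\adom(B)$ that sends each tuple of $R^A$ to a tuple of $R^B$, for every $R$. We write $A\to B$ if one exists.

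The instances $A$ and $B$ are \emph{homomorphically equivalent}, written $A\leftrightarrow B$, if $A\to B$ and $B\to A$. Since homomorphisms compose, exactly the same instances map to $A$ and to $B$ in that case. A class $\cC$ is \emph{closed under homomorphic equivalence} if $A\in\cC$ and $A\leftrightarrow B$ imply $B\in\cC$.

\smallskip
\noindent{\bf Sums and products}~
The \emph{direct sum} $A\oplus B$ is the union of disjoint copies of $A$ and $B$, and $c\cdot A$ is the direct sum of $c$ copies of $A$. The \emph{direct product} $A\otimes B$ has the relations
\[
R^{A\otimes B}=\{((a_1,b_1),\dots,(a_r,b_r)) : (a_1,\dots,a_r)\in R^A,\ (b_1,\dots,b_r)\in R^B\}.
\]
The two projections are homomorphisms from $A\otimes B$ to $A$ and to $B$. We call an instance \emph{connected} if it is non-empty and is not the direct sum of two non-empty instances. Every instance is a direct sum of connected instances, its \emph{components}; the empty instance has none.

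\smallskip
\noindent{\bf Counts and left query algorithms}~
Let $\hom_\N(F,A)$ be the number of homomorphisms from $F$ to $A$. Let $\hom_\B(F,A)$ be $1$ if this number is positive and $0$ otherwise. For $\cF=\{F_1,\dots,F_k\}$ and $K\in\{\B,\N\}$, the \emph{left profile} of $A$ over $K$ is
\[
\hom_K(\cF,A)=(\hom_K(F_1,A),\dots,\hom_K(F_k,A)).
\]

\begin{definition}[\cite{CDKW}]
A \emph{left query algorithm over $K$} for a class $\cC$ is a pair $(\cF,X)$, with $\cF=\{F_1,\dots,F_k\}$ and $X\subseteq K^k$, such that $\cC=\{D:\hom_K(\cF,D)\in X\}$. The members of $\cF$ are its \emph{queries}. The set $X$ need not be decidable.
\end{definition}

We need three standard counting rules; see \cite[(5.28)--(5.30)]{Lov12} for the case of graphs.

\begin{proposition}\label{prop:rules}
For all instances $F$, $A$, $B$, the following hold.
\begin{enumerate}
\item $\hom_\N(F,A\oplus B)=\hom_\N(F,A)+\hom_\N(F,B)$ if $F$ is connected.
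\item $\hom_\N(F,A\otimes B)=\hom_\N(F,A)\cdot\hom_\N(F,B)$.
\item $\hom_\N(F,A)=\prod_G\hom_\N(G,A)$, where $G$ ranges over the components of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A homomorphism $F\to A\oplus B$ splits $F$ into the direct sum of the part sent to $A$ and the part sent to $B$, and exactly one of these parts is non-empty. (2) A map is a homomorphism $F\to A\otimes B$ exactly when its two coordinates are homomorphisms $F\to A$ and $F\to B$. (3) A homomorphism from $F$ is chosen independently on each component.
\end{proof}

\section{Existence vs.\ Counting: The Proof}\label{sec:main}

The following is Theorem~5.2 of \cite{CDKW}, without its assumption that the members of $\cF$ are connected.

\begin{theorem}\label{thm:main}
Suppose that the class $\cC$ is closed under homomorphic equivalence, and let $\cF$ be any finite set of instances. The following are equivalent.
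\begin{enumerate}
\item For some $X$, the pair $(\cF,X)$ is a left query algorithm over $\N$ for $\cC$.
\item For some $X'$, the pair $(\cF,X')$ is a left query algorithm over $\B$ for $\cC$.
\end{enumerate}
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{lem:equalize}
Let $A$ and $B$ be instances, and let $\cG$ be a finite set of connected instances, each of which maps to both $A$ and $B$. Then there are $A'\leftrightarrow A$ and $B'\leftrightarrow B$ such that $\hom_\N(G,A')=\hom_\N(G,B')$ for every $G\in\cG$.
\end{lemma}

\begin{proof}
We use induction on $|\cG|$, the case $\cG=\emptyset$ being trivial. Pick $F\in\cG$. By the induction hypothesis, after replacing $A$ and $B$ by homomorphically equivalent instances, we may assume that $\hom_\N(G,A)=\hom_\N(G,B)$ for all $G\in\cG\setminus\{F\}$. Since $F$ still maps to both instances, $c=\hom_\N(F,A)\cdot\hom_\N(F,B)$ is positive. Put
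\[
A'=c\cdot A\,\oplus\,(A\otimes B\otimes B),
\qquad
B'=c\cdot B\,\oplus\,(B\otimes A\otimes A).
\]
The instance $A'$ contains a copy of $A$, and each of its summands maps to $A$. Hence $A'\leftrightarrow A$, and likewise $B'\leftrightarrow B$.

Let $G\in\cG$, and write $x=\hom_\N(G,A)$ and $y=\hom_\N(G,B)$. By Parts 1 and 2 of Proposition~\ref{prop:rules},
\[
\hom_\N(G,A')-\hom_\N(G,B')=(cx+xy^2)-(cy+yx^2)=(x-y)(c-xy).
\]
The first factor is zero if $G\neq F$, and the second is zero if $G=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(2)\Longrightarrow(1)$: The profile over $\N$ determines the profile over $\B$.

\smallskip
\noindent $(1)\Longrightarrow(2)$: Let $A$ and $B$ satisfy $\hom_\B(\cF,A)=\hom_\B(\cF,B)$. Let $\cG$ consist of the components of those $F\in\cF$ that map to both $A$ and $B$, and take $A'$ and $B'$ from Lemma~\ref{lem:equalize}. If $F\in\cF$ maps to both $A$ and $B$, then $\hom_\N(F,A')=\hom_\N(F,B')$ by Part~3 of Proposition~\ref{prop:rules}. Every other $F\in\cF$ maps to neither $A$ nor $B$, so both of these counts are $0$. Thus $\hom_\N(\cF,A')=\hom_\N(\cF,B')$. By (1) and the closure of $\cC$,
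\[
A\in\cC\iff A'\in\cC\iff B'\in\cC\iff B\in\cC.
\]
So membership in $\cC$ depends only on the profile over $\B$, and we can take $X'=\{\hom_\B(\cF,D):D\in\cC\}$.
\end{proof}

\begin{corollary}\label{cor:main}
A class that is closed under homomorphic equivalence has a left query algorithm over $\N$ if and only if it has one over $\B$. When it does, the least number of queries needed is the same over both semirings.
\end{corollary}

\begin{example}
Let $A=K_2$ and $B=K_3$ be the cliques on two and three vertices, each viewed as a symmetric binary relation, and let $\cG=\{K_2\}$. The counts from $K_2$ are $2$ and $6$, so $c=12$. The construction gives
\[
\hom_\N(K_2,A')=12\cdot2+2\cdot6\cdot6=96=12\cdot6+6\cdot2\cdot2=\hom_\N(K_2,B').
\]
Both graphs have $48$ edges, although $A'$ is $2$-colorable and $B'$ contains a triangle.
\end{example}

\section{Summary and Discussion}\label{sec:discussion}

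We have derived the main theorem of \cite{CDKW} from the counting rules for sums and products and a single factorization. We close with three comments.

\smallskip
\noindent{\bf Comparison with the original proof}~
Two ideas come from \cite{CDKW}: equalizing the counts within the homomorphic equivalence classes of $A$ and $B$, and doing so by distributing the positive and negative terms of a polynomial between the two sides. The difference lies in where the added material comes from.

In \cite{CDKW} it is built from subinstances of the queries. An inclusion--exclusion argument in the style of Lov\'asz finds subinstances that tell the queries apart (Lemma~5.4 there). A Vandermonde matrix then yields an integer polynomial with prescribed values, subject to a divisibility condition (Lemma~5.3). Finally, the polynomial is converted into instances (Lemma~5.5).

Here the added material is built from $A$ and $B$ themselves. Any product that has both as factors maps to both, so it can be added to either side. Two queries with the same pair of counts into $A$ and $B$ need the same correction, and they receive it automatically. There is thus no need to tell the queries apart, and no linear system to solve.

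\smallskip
\noindent{\bf Graphs and first-order definability}~
Direct sums and products of symmetric irreflexive relations are again symmetric and irreflexive. Theorem~\ref{thm:main} therefore also holds, with the same proof, when algorithms are required to be correct only on graphs.

A separate result \cite[Theorem~4.1]{CDKW}, based on the work of Rossman \cite{Ros}, states that a class has a left query algorithm over $\B$ if and only if it is first-order definable and closed under homomorphic equivalence. We have neither used nor reproved it. Combined with Corollary~\ref{cor:main}, it shows, as in \cite[Corollary~5.6]{CDKW}, that a class closed under homomorphic equivalence has a left query algorithm over $\N$ exactly when it is first-order definable.

\smallskip
\noindent{\bf Right query algorithms}~
It is asked in \cite{CDKW} whether an analogous theorem holds for algorithms that count homomorphisms from the input to fixed instances. Our argument does not answer this question. It needs one operation that adds counts and another that multiplies them. For the function $\hom_\N(\,\cdot\,,F)$, direct sums multiply counts, and direct products do not in general add them.

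\begin{thebibliography}{10}

\bibitem{BV}
M.~Bielecki and J.~Van den Bussche.
Database interrogation using conjunctive queries.
In \emph{ICDT 2003}.

\bibitem{CDKW}
B.~ten Cate, V.~Dalmau, P.~G.~Kolaitis, and W.-L.~Wu.
When do homomorphism counts help in query algorithms?
In \emph{ICDT 2024}, LIPIcs 290, 8:1--8:20. arXiv:2304.06294.

\bibitem{CKK}
B.~ten Cate, P.~G.~Kolaitis, and A.~\'A.~Kristj\'ansson.
Adaptive query algorithms for relational structures based on homomorphism counts.
In \emph{MFCS 2025}, LIPIcs 345, article 34. arXiv:2504.16567.

\bibitem{CFLX}
Y.~Chen, J.~Flum, M.~Liu, and Z.~Xun.
On algorithms based on finitely many homomorphism counts.
In \emph{MFCS 2022}, LIPIcs 241, 32:1--32:15. arXiv:2111.13269.

\bibitem{DMRSSZ}
J.~van Dobben de Bruyn, J.~Marqu\`es, D.~E.~Roberson, T.~Seppelt, G.~L.~Spitzer, and P.~Zeman.
Topological and geometric perspectives on homomorphism indistinguishability.
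arXiv:2610.07927, 2026.

\bibitem{KMO}
J.~Kwiecie\'n, J.~Marcinkowski, and P.~Ostropolski-Nalewaja.
Determinacy of real conjunctive queries. The Boolean case.
In \emph{PODS 2022}. arXiv:2112.12742.

\bibitem{Lov67}
L.~Lov\'asz.
Operations with structures.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:321--328, 1967.

\bibitem{Lov12}
L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
American Mathematical Society, 2012.

\bibitem{Ros}
B.~Rossman.
Homomorphism preservation theorems.
\emph{Journal of the ACM}, 55(3), article 15, 2008.

\bibitem{Wu}
W.-L.~Wu.
\emph{A Study of the Expressive Power of Homomorphism Counts}.
PhD thesis, University of California Santa Cruz, 2023.

\end{thebibliography}
\end{document}
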